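\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathfrak{G}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf The $(3,4)$ String Equation: Short Proofs of the Hamiltonian Structure and of the Closedness of the $\tau$-Differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give new proofs of the two theorems of \cite{Hay24}. The first states that the $(3,4)$ string equation and its two deformations form a Hamiltonian system with three explicit, Poisson-commuting Hamiltonians. We deduce this from the $x$-flow alone, using that the largest Hamiltonian is essentially the determinant of a $3\times3$ matrix obeying a Lax equation. The second states that a modified Jimbo--Miwa--Ueno differential is closed and gauge-invariant. We show in a few lines that its exterior derivative is the residue of a polynomial.
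\end{abstract}

\tableofcontents

\section{Introduction.}
The $(3,4)$ string equation is the following system for two functions $U,V$ of the times $(t_1,t_2,t_5)=(x,t,s)$:
\begin{equation}\label{string}
\begin{cases}
0=\frac12V''-\frac32(U-\sigma)V+t,\\[2pt]
0=\frac1{12}U''''-\frac34UU''-\frac38(U')^2+\frac32V^2+\frac12U^3-\frac14\sigma(3U^2-U'')+x.
\end{cases}
\end{equation}
Primes are $x$-derivatives, and $\sigma:=\frac53s$. The dependence on the other two times is prescribed by
\begin{equation}\label{flows}
\frac{\partial U}{\partial t_k}=F_k',\qquad\qquad \frac{\partial V}{\partial t_k}=G_k',\qquad\qquad k=2,5,
\end{equation}
where $F_2=-2V$, $G_2=\frac16U''-\frac12U^2$, and
\begin{align*}
F_5&=-\tfrac16UU''+\tfrac18(U')^2+\tfrac14U^3-\tfrac12V^2-\tfrac13\sigma(3U^2-U'')+\tfrac43x,\\
G_5&=\tfrac1{12}U''V-\tfrac14U'V'+\left(\tfrac14U^2-\tfrac12\sigma U-\sigma^2\right)V-tU.
\end{align*}
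These equations describe the critical Ising model coupled to 2D gravity: one of their $\tau$-functions is a scaling limit of the partition function of the quartic $2$-matrix model \cite{DHL26}. The construction of this $\tau$-function rests on two theorems of Hayford \cite[Theorems 1.1 and 1.2]{Hay24}. Our purpose is to simplify the proofs of both.

\subsection{Connection to earlier work.}
In \cite{Hay24}, the Hamiltonians are obtained by integrating eighteen Hamilton equations one after another, and their three Poisson brackets are then evaluated directly. The integration is displayed only for part of the $x$-flow, and Maple worksheets are offered as a supplement to the paper. Closedness of the $\tau$-differential is proved there in three lemmas, which split it into two forms and compute the exterior derivative of each. The later papers \cite{Hay25,DHL26} quote the Hamiltonian structure, and we know of no other proof of either theorem. Related Hamiltonian results concern rank $2$ \cite{Tak07,AHM25} or diagonalizable leading terms \cite{BHH23}. A different formula for the $\tau$-differential, in terms of spectral invariants, is given in \cite{BM05}.

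We assume no result of \cite{Hay24}, but several of our ingredients are borrowed. The coordinates and Hamiltonians are Hayford's. Our matrices $Y$ and $M$ are his Lax matrices at $\lambda=0$, the first shifted by a scalar. He also remarks \cite[\S3]{Hay24}, after proving the theorem, that the Hamiltonians can be read off from the spectral curve; we make this observation the basis of the proof. Separating a Lax equation into an explicit derivative and an isospectral part is the principle behind \cite{BHH23}. Propagating Hamilton's equations along the $x$-flow goes back to Bogoyavlenskii and Novikov \cite{BN76}, and to Ugaglia \cite{Uga99} in the nonautonomous case. Lemma \ref{lem-flows} is an instance of tau-symmetry, cf.\ \cite{DZ01}. The residue calculus of \S3 is that of \cite{JMU81,ILP18}.

\subsection{Outline and Statement of Results.}
We write $(u,v,w;p,y,z)$ for the coordinates called $(Q_U,Q_V,Q_W;P_U,P_V,P_W)$ in \cite{Hay24}:
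\begin{equation}\label{darboux}
\begin{aligned}
u&=U-\tfrac43s, & v&=V, & w&=U',\\
p&=\tfrac34UU'-\tfrac1{12}U'''-\tfrac7{12}sU',\qquad & y&=V',\qquad & z&=\tfrac1{12}U''-\tfrac16sU+\tfrac7{18}s^2.
\end{aligned}
\end{equation}
The Poisson bracket is the canonical one, with $\{u,p\}=\{v,y\}=\{w,z\}=1$. The first two Hamiltonians are
\begin{align}
H_1&=pw+\tfrac12y^2+6z^2+2s(u-s)z-\tfrac18(3u+s)w^2-\tfrac12(3u-s)v^2+2tv-(u+\tfrac43s)x\nonumber\\
&\quad-\tfrac18u^4-\tfrac14su^3+\tfrac12s^2u^2+\tfrac{19}{27}s^3u+\tfrac{41}{54}s^4,\label{H1}\\
H_2&=\alpha y+\beta v+\gamma t+v^3,\label{H2}
\end{align}
where
\[
\alpha=\tfrac12(u-s)w-2p,\qquad
\beta=\tfrac14w^2-2(3u-s)z+u^3+\tfrac12su^2-\tfrac{65}{27}s^3+2x,\qquad
\gamma=4z-u^2-2su-\tfrac{22}9s^2.
\]
The third is
\begin{align}
H_5&=(u-2s)p^2+\left(z-\tfrac34u^2+su-\tfrac{29}{18}s^2\right)pw-pvy+\tfrac12(u+s)vwy-\tfrac12twy\nonumber\\
&\quad-\left(z-\tfrac18u^2+\tfrac14su+\tfrac{14}9s^2\right)y^2+\left(2z+\tfrac12u^2-\tfrac{65}9s^2\right)tv-\left(u+\tfrac{22}9s\right)t^2\nonumber\\
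&\quad+\tfrac38v^4-\tfrac1{16}v^2w^2-\tfrac1{128}w^4\nonumber\\
&\quad+\left(\tfrac12x-5sz-\tfrac18u^3+\tfrac34su^2+\tfrac{47}{12}s^2u-\tfrac{38}{27}s^3\right)v^2\nonumber\\
&\quad+\left(-\tfrac18x-\tfrac14sz+\tfrac3{32}u^3-\tfrac1{16}su^2+\tfrac{29}{48}s^2u+\tfrac{11}{108}s^3\right)w^2+R,\label{H5}
\end{align}
where
\begin{align*}
R&=4z^3-\left(\tfrac92u^2-5su+\tfrac{20}3s^2\right)z^2+\left(u^4-2su^3-\tfrac32s^2u^2-\tfrac{71}{27}s^3u+\tfrac{163}{27}s^4\right)z\\
&\quad-\tfrac1{16}u^6+\tfrac3{16}su^5+\tfrac7{18}s^2u^4+\tfrac{49}{108}s^3u^3-\tfrac{299}{216}s^4u^2-\tfrac{2173}{972}s^5u-\tfrac{556}{243}s^6\\
&\quad+\left(2uz-4sz-\tfrac14u^3+su^2+\tfrac{19}9s^2u+\tfrac{82}{27}s^3\right)x-\tfrac23x^2.
\end{align*}
Let $\partial_k$ be the derivative in $t_k$ with the six coordinates held fixed.

\begin{theorem}[{\cite[Theorem 1.1]{Hay24}}]\label{thm-H}
If $U,V$ solve \eqref{string}, \eqref{flows}, then the functions \eqref{darboux} solve Hamilton's equations
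\begin{equation}\label{hamilton}
\frac{\partial f}{\partial t_k}=\{f,H_k\},\qquad f\in\{u,v,w,p,y,z\},\quad k=1,2,5.
\end{equation}
This property determines each $H_k$ up to an additive function of the times. Conversely, every solution of \eqref{hamilton} comes from a solution of \eqref{string}, \eqref{flows} through \eqref{darboux}. Moreover,
\begin{equation}\label{strong}
\{H_j,H_k\}=0\qquad\text{and}\qquad \partial_jH_k=\partial_kH_j,\qquad j,k=1,2,5.
\end{equation}
\end{theorem}

\begin{remark}
These are the polynomials of \cite{Hay24}, regrouped, with one misprint corrected. The term printed there as $-t_1t_2(4P_W-Q_U^2)$ in $H_5$ must be $-t_1t_5(4P_W-Q_U^2)$, since otherwise $\partial_1H_5\neq\partial_5H_1$.
\end{remark}

We prove Theorem \ref{thm-H} in \S2. Of the eighteen equations \eqref{hamilton}, only the six for $H_1$ are written down, and no derivative of $H_5$ with respect to a coordinate is ever calculated. The longest calculation is the expansion of one $3\times3$ determinant, carried out in Appendix \ref{app}.

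For the second theorem, fix integers $0<r<q$ and $k\geq0$, and put
\[
\Lambda(\lambda)=\lambda E_{1q}+\sum_{i=1}^{q-1}E_{i+1,i},\qquad
\Delta=\diag\left(\frac{q+1-2j}{2q}\right)_{j=1}^q,\qquad
g(\lambda)=\lambda^{\Delta}\mathcal U,
\]
where $\mathcal U$ is a constant matrix diagonalizing $\Lambda(1)$. Let $A(\lambda;\mathbf t)=\lambda^k\Lambda^r+\cdots$ be a polynomial in $\lambda$. The dots stand for terms of lower degree, where $\lambda^lE_{ij}$ has degree $ql+i-j$. We consider formal solutions of $\partial_\lambda\Psi=A\Psi$ of the form
\begin{equation}\label{formal}
\Psi=\GG e^{\Theta},\qquad \GG=gS,\qquad S=\mathbb I+\sum_{l\geq1}\Psi_l(\mathbf t)\lambda^{-l/q},
\end{equation}
with $\Theta$ diagonal and polynomial in $\lambda^{1/q}$. As in \cite[\S4.1]{Hay24}, the parameters $\mathbf t=(t_a)$ are \emph{isomonodromic times} if each $B_a:=(\partial\Psi/\partial t_a)\Psi^{-1}$ is a polynomial in $\lambda$.

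\begin{theorem}[{\cite[Theorem 1.2]{Hay24}}]\label{thm-tau}
Let $\Psi$ be a formal solution \eqref{formal}, and let $\mathbf t$ be isomonodromic times. Then
\begin{equation}\label{omega}
\hat{\boldsymbol\omega}_{JMU}=\sum_a\omega_a\,dt_a,\qquad
\omega_a:=\left\langle\left(A-\frac{\Delta}{\lambda}\right)\frac{\partial\GG}{\partial t_a}\GG^{-1}\right\rangle,
\end{equation}
is closed. It is unchanged by the gauge transformation $\GG\mapsto\mathfrak h\GG$, $A\mapsto \mathfrak hA\mathfrak h^{-1}$, for any smooth unipotent upper-triangular matrix $\mathfrak h(\mathbf t)$.
\end{theorem}

The proof is in \S3, which is independent of \S2. In \cite[\S4.1]{Hay24}, $r$ is coprime to $q$ and the existence of \eqref{formal} is assumed. For completeness, Lemma \ref{lem-exist} derives existence from coprimality.

\subsection{Notations.}
\begin{itemize}
\item $E_{ij}$ is a matrix unit, and $\adj Y$ is the adjugate of $Y$.
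\item $\RR=\CC[u,v,w,p,y,z,x,t,s]$, and $D_k=\partial_k+\{\,\cdot\,,H_k\}$, a derivation of $\RR$. For $f\in\RR$ we write $f'=D_1f$. Inside $\RR$, the letters $U,V$ mean $u+\frac43s$ and $v$.
\item If $X$ is a matrix series in descending fractional powers of $\lambda$, then $\langle X\rangle=\operatorname{Res}_{\lambda=\infty}\tr X\,d\lambda$ is minus the coefficient of $\lambda^{-1}$ in $\tr X$. We write $\dot X=\partial_\lambda X$.
\end{itemize}

\section{The Hamiltonian Structure.}

\subsection{The $x$-flow.}
Hamilton's equations for $H_1$ are
\begin{equation}\label{xflow}
\begin{gathered}
u'=w,\qquad v'=y,\qquad w'=12z+2s(u-s),\qquad z'=-p+\tfrac14(3u+s)w,\\
y'=(3u-s)v-2t,\qquad
p'=\tfrac38w^2+\tfrac32v^2-2sz+\tfrac12u^3+\tfrac34su^2-s^2u-\tfrac{19}{27}s^3+x.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-x}
With $U=u+\frac43s$ and $V=v$, the system \eqref{xflow} is equivalent to \eqref{darboux} together with \eqref{string}. In particular, \eqref{darboux} and \eqref{string} are identities in $\RR$, and $\RR$ is generated by the times and $U,U',U'',U''',V,V'$.
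\end{lemma}
\begin{proof}
The first four equations, solved for $w,y,z,p$, give \eqref{darboux}. The fifth is then the first equation of \eqref{string}. The sixth becomes
\[
\tfrac34(U')^2+\tfrac34UU''-\tfrac1{12}U''''-\tfrac7{12}sU''
=\tfrac38(U')^2+\tfrac32V^2+\tfrac12U^3-\tfrac54sU^2-\tfrac16sU''+x,
\]
which is the second.
\end{proof}

Next we put this flow in Lax form. Define elements of $\RR$ by
\[
a=2\sigma-U,\quad d=-\tfrac1{12}U''-\tfrac18aU,\quad n=d'+\tfrac3{16}UU',\quad m=t-\tfrac38UV,\quad e=n'-\tfrac94Ud-\tfrac34V^2,
\]
put $\delta=\sigma^2+d$ and $\varepsilon=\sigma^2-2d$, and let
\[
Y=\begin{pmatrix}
\delta+\frac12V'&m-n&e\\[2pt]
\frac12V-\frac14U'&\varepsilon&m+n\\[2pt]
\frac12a&\frac12V+\frac14U'&\delta-\frac12V'
\end{pmatrix},\qquad
M=\begin{pmatrix}
0&\frac34U&-\frac32V\\[2pt]
1&0&\frac34U\\[2pt]
0&1&0
\end{pmatrix}.
\]
Using the second equation of \eqref{string} to remove $U''''$ from $n'$, we have
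\begin{equation}\label{ne}
n=-\tfrac1{12}U'''+\tfrac7{16}UU'-\tfrac14\sigma U',\qquad
e=\tfrac1{16}(U')^2-\tfrac18UU''+\tfrac7{32}U^3-\tfrac3{16}\sigma U^2+\tfrac34V^2+x.
\end{equation}
By \eqref{xflow}, the elements $U,\dots,U''',V,V'$ do not contain $x$ or $t$. So $x$ enters $Y$ only through $e$, and $t$ only through $m$.

\begin{lemma}\label{lem-lax}
$\{Y,H_1\}=[M,Y]$, where the bracket is taken entry by entry.
\end{lemma}
\begin{proof}
Since $\partial_1Y=E_{13}$, the claim is that $Y'=[M,Y]+E_{13}$. Both sides are traceless, so we may omit the entry $(2,2)$. Taking sums and differences of the entries paired below, and dropping the identity $V'=V'$, we are left with
\[
\begin{array}{lll}
(3,1): & a'=-U', &\\[2pt]
(2,1),(3,2): & \frac14U''=-3d-\frac38aU, &\\[2pt]
(1,2),(2,3): & m'=-\frac38(UV)', & n'=e+\frac94Ud+\frac34V^2,\\[2pt]
(1,1),(3,3): & d'=n-\frac3{16}UU', & \frac12V''=\frac38UV-\frac34aV-m,\\[2pt]
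(1,3): & e'=\frac32Un+\frac32VV'+1. &
\end{array}
\]
The first five equations hold by the definitions of $a,d,m,e,n$. The sixth is the first equation of \eqref{string}. The last follows on differentiating the formula for $e$ in \eqref{ne}.
\end{proof}

The determinant of $Y$ is given by
\begin{equation}\label{det}
2\det Y=2\varepsilon\delta^2-\tfrac12\varepsilon y^2+a(m^2-n^2)+e\left(\tfrac12v^2-\tfrac18w^2-a\varepsilon\right)-\delta(2mv+nw)-y\left(\tfrac12mw+nv\right).
\end{equation}
Multiplying this out (Appendix \ref{app}) shows that the long formula \eqref{H5} is
\begin{equation}\label{H5det}
H_5=2\det Y-\tfrac23x^2+2\sigma^3x-\tfrac83\sigma t^2-2\sigma^6.
\end{equation}

\subsection{Commutativity.}
\begin{lemma}\label{lem-comm}
The identities \eqref{strong} hold. Consequently $D_1,D_2,D_5$ commute, and $D_kH_j=\partial_jH_k$.
\end{lemma}
\begin{proof}
\emph{The mixed derivatives} are read off from \eqref{H1}--\eqref{H5}:
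\begin{align*}
\partial_1H_2=\partial_2H_1&=2v,\\
\partial_1H_5=\partial_5H_1&=\tfrac12v^2-\tfrac18w^2+2uz-4sz-\tfrac14u^3+su^2+\tfrac{19}9s^2u+\tfrac{82}{27}s^3-\tfrac43x,\\
\partial_2H_5=\partial_5H_2&=-\tfrac12wy+\left(2z+\tfrac12u^2-\tfrac{65}9s^2\right)v-2\left(u+\tfrac{22}9s\right)t.
\end{align*}

\emph{The bracket $\{H_5,H_1\}$.} By \eqref{H5det}, Lemma \ref{lem-lax}, and the formula for the derivative of a determinant,
\[
\{H_5,H_1\}=2\tr\big(\adj Y\,[M,Y]\big)=0.
\]

\emph{The bracket $\{H_2,H_1\}$.} From \eqref{xflow} we get $\alpha=2z'-(u+s)w$, so $\gamma'=2\alpha$. Also
\begin{align*}
\alpha'&=\tfrac12w^2+6(u-s)z+s(u-s)^2-2p'=-\beta-3v^2,\\
\beta'&=(3u-s)\big((u+s)w-2z'\big)+2=2-(3u-s)\alpha.
\end{align*}
Hence $H_2'=(\alpha'+\beta+3v^2)y+(\beta'+(3u-s)\alpha)v+(\gamma'-2\alpha)t=2v=\partial_1H_2$. This says that $\{H_2,H_1\}=0$.

\emph{The bracket $K:=\{H_2,H_5\}$.} The Jacobi identity gives $\{K,H_1\}=0$. Applying $\partial_2$ to $\{H_1,H_5\}=0$ and $\partial_5$ to $\{H_2,H_1\}=0$, we also find
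\[
\partial_1K=\{\partial_2H_1,H_5\}+\{H_2,\partial_5H_1\}=-\{H_1,\partial_2H_5\}-\{\partial_5H_2,H_1\}=0.
\]
So the derivation $\{\,\cdot\,,K\}$ commutes with $D_1$ and kills $H_1$ and the times. It therefore kills $U=-H_1'$ and all derivatives of $U$. By the second equation of \eqref{string} it kills $V^2$, hence $V$ (as $\RR$ is a domain), and hence $V'$. By Lemma \ref{lem-x} it vanishes on $\RR$, so $K$ depends only on the times. The substitution $(w,p,y)\mapsto(-w,-p,-y)$ fixes each $H_k$ and reverses the sign of the Poisson bracket. Thus $K=-K$, and $K=0$.

Finally, the Jacobi identity gives $[D_j,D_k]=\{\,\cdot\,,\ \partial_jH_k-\partial_kH_j+\{H_k,H_j\}\}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-H}.}
It remains to recognize $D_2$ and $D_5$ as the flows \eqref{flows}.

\begin{lemma}\label{lem-flows}
In $\RR$, we have $D_kU=F_k'$ and $D_kV=G_k'$ for $k=2,5$.
\end{lemma}
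\begin{proof}
Apply $D_k$ to $U=-H_1'$ and to $V=\frac12H_2'$. By Lemma \ref{lem-comm},
\[
D_kU=-(\partial_1H_k)',\qquad\qquad D_kV=\tfrac12(\partial_2H_k)'.
\]
For $k=2$, we have $-\partial_1H_2=F_2$ and $\frac12\partial_2H_2=\frac12\gamma=G_2$. For $k=5$, differentiate \eqref{det} in $e$ and in $m$, and insert $d=-\frac1{12}U''+\frac18U^2-\frac14\sigma U$. With \eqref{H5det}, this gives
\begin{align*}
-\partial_1H_5&=(2\sigma-U)(\sigma^2-2d)+\tfrac18(U')^2-\tfrac12V^2+\tfrac43x-2\sigma^3=F_5,\\
\tfrac12\partial_2H_5&=(2\sigma-U)\left(t-\tfrac38UV\right)-(\sigma^2+d)V-\tfrac14U'V'-\tfrac83\sigma t=G_5-\tfrac23\sigma t.
\end{align*}
Since $(\sigma t)'=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}]
We proved \eqref{strong} in Lemma \ref{lem-comm}. Take any six smooth functions of the times, and let $\bar f$ be the result of substituting them for $u,\dots,z$ in $f\in\RR$. Put
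\[
\mathcal E_k(f)=\frac{\partial\bar f}{\partial t_k}-\overline{D_kf}.
\]
The map $\mathcal E_k$ obeys the Leibniz rule and kills the times, so Hamilton's equations for $H_k$ say that $\mathcal E_k=0$. By Lemma \ref{lem-x}, $\mathcal E_1=0$ is equivalent to \eqref{string} and \eqref{darboux}. Suppose that it holds, and let $k=2$ or $5$. Since $D_k$ commutes with $D_1$, we have $\mathcal E_k(f')=\frac{\partial}{\partial x}\mathcal E_k(f)$. By Lemma \ref{lem-x} again, $\mathcal E_k=0$ if and only if $\mathcal E_k(U)=\mathcal E_k(V)=0$. By Lemma \ref{lem-flows}, these two equations are \eqref{flows}. This proves the equivalence in both directions.

As the $D_k$ commute, the Frobenius theorem provides a solution of \eqref{hamilton} through every point of $\CC^9$. The solutions therefore determine the derivatives of $H_k$ in the six coordinates everywhere, which is the uniqueness statement.
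\end{proof}

\section{The Isomonodromic $\tau$-Differential.}

\subsection{Proof of Theorem \ref{thm-tau}.}
We use the rules $\langle XZ\rangle=\langle ZX\rangle$ and $\langle\dot XZ\rangle=-\langle X\dot Z\rangle$. In this section $\partial_a=\partial/\partial t_a$, and
\[
\Theta_a:=\partial_a\Theta,\qquad\qquad \theta_a:=\GG^{-1}\partial_a\GG=S^{-1}\partial_aS=\OO(\lambda^{-1/q}).
\]
The equation $\dot\Psi=A\Psi$ reads $\GG^{-1}(A-\Delta/\lambda)\GG=\dot\Theta+S^{-1}\dot S$, and the last term is $\OO(\lambda^{-1-1/q})$. Hence
\begin{equation}\label{transfer}
\big\langle(A-\Delta/\lambda)\,\GG Z\GG^{-1}\big\rangle=\langle\dot\Theta Z\rangle\qquad\text{whenever } Z=\OO(\lambda^{-1/q}).
\end{equation}
In particular, $\omega_a=\langle\dot\Theta\theta_a\rangle$.

\medskip\noindent\emph{Closedness.}
Put $C_a:=\GG^{-1}B_a\GG=\theta_a+\Theta_a$. From $\dot\GG=A\GG-\GG\dot\Theta$ we get
\[
\GG^{-1}\big(\dot B_a-[A,B_a]\big)\GG=\dot C_a-[\dot\Theta,C_a].
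\]
A polynomial has no residue, so
\begin{align*}
0=\big\langle(\dot B_a-[A,B_a])B_b\big\rangle
&=\langle\dot C_aC_b\rangle-\langle\dot\Theta[C_a,C_b]\rangle\\
&=\langle\dot\Theta_a\theta_b\rangle-\langle\dot\Theta_b\theta_a\rangle-\langle\dot\Theta[\theta_a,\theta_b]\rangle\\
&=\partial_a\omega_b-\partial_b\omega_a.
\end{align*}
The second line uses that diagonal matrices commute, that all exponents of $\lambda$ in $\dot\theta_a\theta_b$ are below $-1$, and that all exponents in $\dot\Theta_a\Theta_b$ are above $-1$. The third uses $\partial_a\theta_b-\partial_b\theta_a=-[\theta_a,\theta_b]$.

\medskip\noindent\emph{Gauge invariance.}
Since $\lambda^{-\Delta}E_{ij}\lambda^{\Delta}=\lambda^{(i-j)/q}E_{ij}$, we have $g^{-1}Ng=\OO(\lambda^{-1/q})$ for every strictly upper-triangular $N$ independent of $\lambda$. Thus $\mathfrak h\GG=g\,(g^{-1}\mathfrak hg)S$ is again of the form \eqref{formal}, with the same $\Theta$. The transformation adds $Z=\GG^{-1}N\GG$ to $\theta_a$, where $N=\mathfrak h^{-1}\partial_a\mathfrak h$. By \eqref{transfer}, it adds to $\omega_a$ the quantity
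\[
\langle\dot\Theta Z\rangle=\langle(A-\Delta/\lambda)N\rangle=\tr(\Delta N)=0.
\]
This completes the proof. \qed

\subsection{Existence of the formal solution.}
We recall the classical formal reduction at an irregular singularity \cite[\S2]{JMU81}. Let $\hat A(\zeta)$ be a matrix Laurent polynomial of degree $\geq0$, whose leading coefficient is diagonal with distinct entries. Then $\partial_\zeta\Phi=\hat A\Phi$ has a unique formal solution $S\zeta^Te^{\Theta}$ with $S\in\mathbb I+\zeta^{-1}M_q(\CC)[[\zeta^{-1}]]$, with $T$ constant and diagonal, and with $\Theta$ a diagonal polynomial vanishing at $0$.

\begin{lemma}\label{lem-exist}
If $\gcd(r,q)=1$, then $\dot\Psi=A\Psi$ has a formal solution of the form \eqref{formal}.
\end{lemma}
\begin{proof}
Put $\lambda=\zeta^q$ and $\Psi=g\Phi$. Then $\hat A=q\zeta^{q-1}g^{-1}(A-\Delta/\lambda)g$ has leading coefficient $q\,\mathcal U^{-1}\Lambda(1)^r\mathcal U$, which is diagonal with distinct entries. We must show that $T=0$. Replacing $\zeta$ by $e^{2\pi i/q}\zeta$ fixes $A$ and multiplies $g$ on the right by $\Pi=\mathcal U^{-1}e^{2\pi i\Delta}\mathcal U$, so uniqueness gives $\Pi T\Pi^{-1}=T$. The matrix $e^{2\pi i\Delta}$ permutes the $q$ eigenlines of $\Lambda(1)$ cyclically, so $T$ is scalar. Its trace is the coefficient of $\zeta^{-1}$ in $\tr\hat A=q\zeta^{q-1}\tr A(\zeta^q)$, which is zero.
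\end{proof}

\section{Discussion and Outlook.}
Once the mixed derivatives agree and each Hamiltonian commutes with $H_1$, the remaining bracket vanishes and the flows take conservation form for formal reasons. This may shorten the corresponding verification for other $(q,p)$ string equations. It does not produce the Darboux coordinates, whose existence in general is a question raised in \cite[Appendix B]{Hay24}. In \S3.1, the shape of the leading term of $A$ was never used: only the form \eqref{formal} and the polynomiality of $A$ and the $B_a$ matter.

\appendix
\section{Expansion of the determinant.}\label{app}
We verify \eqref{H5det}. Put $\nu=\frac5{16}u+\frac14s$. By \eqref{xflow} and \eqref{ne}, the entries of $Y$ are given by
\begin{gather*}
a=2s-u,\qquad \delta=-z+\tfrac18u^2-\tfrac14su+\tfrac{47}{18}s^2,\qquad \varepsilon=2z-\tfrac14u^2+\tfrac12su+\tfrac{28}9s^2,\\
m=t-\tfrac38Uv,\qquad n=p-\nu w,\qquad e=e_0+\tfrac34v^2+\tfrac1{16}w^2,\\
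e_0=x-\left(\tfrac32u+2s\right)z+\tfrac7{32}u^3+\tfrac5{16}su^2+\tfrac14s^2u+\tfrac8{27}s^3.
\end{gather*}
Insert $m,n,e$ in \eqref{det} and collect monomials in $v,w,p,y,t$. The right side of \eqref{H5det} becomes
\begin{align*}
&-ap^2+(2a\nu-\delta)pw-pvy+\left(\tfrac3{16}U+\nu\right)vwy-\tfrac12twy\\
&-\tfrac12\varepsilon y^2-\left(\tfrac34aU+2\delta\right)tv+\left(a-\tfrac83\sigma\right)t^2\\
&+\left(\tfrac34v^2+\tfrac1{16}w^2\right)\left(\tfrac12v^2-\tfrac18w^2\right)\\
&+\left[\tfrac34U\left(\delta+\tfrac3{16}aU\right)+\tfrac12e_0-\tfrac34a\varepsilon\right]v^2\\
&+\left[\nu(\delta-a\nu)-\tfrac18e_0-\tfrac1{16}a\varepsilon\right]w^2\\
&+\varepsilon(2\delta^2-ae_0)-\tfrac23x^2+2\sigma^3x-2\sigma^6.
\end{align*}
The first three lines are the first three lines of \eqref{H5}. For the others we need four products:
\begin{align*}
a\varepsilon&=(4s-2u)z+\tfrac14u^3-su^2-\tfrac{19}9s^2u+\tfrac{56}9s^3,\\
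\tfrac34U\left(\delta+\tfrac3{16}aU\right)&=-\left(\tfrac34u+s\right)z-\tfrac3{64}u^3-\tfrac5{32}su^2+\tfrac{53}{24}s^2u+\tfrac{28}9s^3,\\
\nu(\delta-a\nu)&=-\nu z+\tfrac{35}{256}u^3-\tfrac{11}{128}su^2+\tfrac{145}{288}s^2u+\tfrac{19}{36}s^3,\\
2\delta^2-ae_0&=2z^2-\left(2u^2-2su+\tfrac{58}9s^2\right)z+\tfrac14u^4-\tfrac14su^3+\tfrac{19}{18}s^2u^2-\tfrac{76}{27}s^3u+\tfrac{2113}{162}s^4-ax.
\end{align*}
The first three give the coefficients of $v^2$ and $w^2$ in \eqref{H5}. Multiplying the fourth by $\varepsilon$ and adding $-\frac23x^2+\frac{250}{27}s^3x-\frac{31250}{729}s^6$ gives $R$.

\end{document}
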